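\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}

\title{Local controllability of the 1D Schr\"odinger equation
with bilinear control: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a quantum particle in a 1D infinite well, driven by the amplitude of
an electric field. Beauchard and Laurent proved that this bilinear system is
exactly controllable near the ground state, in $H^3$, in arbitrarily short
time. Their proof rests on the Ingham--Haraux inequality and on Riesz bases.

We give a short, self-contained proof of the same theorem, with ordinary
Fourier series only. The regularizing effect follows from Bessel's inequality.
The linearized system is controlled by an explicit formula, obtained by
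Lagrange interpolation. This formula works in any positive time because the
squares occupy a small proportion of the residue classes modulo a suitable
integer.

\begin{center}
\textbf{R\'esum\'e}
\end{center}

Nous donnons une preuve courte et autonome du th\'eor\`eme de Beauchard et
Laurent sur la contr\^olabilit\'e locale exacte de l'\'equation de
Schr\"odinger bilin\'eaire. L'effet r\'egularisant d\'ecoule de
l'in\'egalit\'e de Bessel. Le lin\'earis\'e est contr\^ol\'e par une formule
explicite, issue de l'interpolation de Lagrange et valable en temps arbitraire
gr\^ace \`a la raret\'e des carr\'es modulo un entier bien choisi.
\end{abstract}

\section{Introduction}

\subsection{Main result}

A particle confined to $(0,1)$, with dipolar moment $\mu$, in an electric field
of real amplitude $u(t)$, has a wave function $\psi$ that obeys
\begin{equation} \label{eq}
\left\lbrace\begin{array}{l}
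i \partial_t \psi = - \partial_x^2 \psi - u(t) \mu(x) \psi,
\quad (t,x) \in (0,T) \times (0,1), \\
\psi(t,0)=\psi(t,1)=0.
\end{array}\right.
\end{equation}
We regard $u$ as the control and $\psi(t)$ as the state. The latter lies on the
unit sphere $\mathcal{S}$ of $L^2:=L^2((0,1),\mathbb{C})$, whose scalar product
is $\langle f,g\rangle=\int_0^1 f\overline{g}$.

Let $A=-d^2/dx^2$, with domain $H^2\cap H^1_0$. It is diagonal in the
orthonormal basis $(\varphi_k)_{k\geqslant1}$, with eigenvalues $\lambda_k$,
where
$$\varphi_k(x):=\sqrt2\sin(k\pi x),\qquad \lambda_k:=\pi^2k^2.$$
The ground state is $\psi_1(t):=e^{-i\lambda_1t}\varphi_1$. We work in the
Hilbert space
$$H:=H^3_{(0)}=D(A^{3/2}),\qquad
\|f\|_H^2:=\sum_{k=1}^\infty k^6|\langle f,\varphi_k\rangle|^2 .$$
This article gives a new proof of the following statement, which is Theorem 1
of \cite{BL} by Beauchard and Laurent.

\begin{thm} \label{Main}
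Fix $T>0$ and $\mu\in H^3((0,1),\mathbb{R})$. Assume that, for some $c>0$,
\begin{equation} \label{lower}
k^3|\langle\mu\varphi_1,\varphi_k\rangle|\geqslant c,
\quad\forall k\geqslant1 .
\end{equation}
Then one can find $\delta>0$ and a $C^1$ map $\Gamma$ from
$$\mathcal{V}_T:=\{\psi_f\in\mathcal{S}\cap H\,;\
\|\psi_f-\psi_1(T)\|_{H^3}<\delta\}$$
to $L^2((0,T),\mathbb{R})$, vanishing at $\psi_1(T)$, with the following
property. If $\psi_f\in\mathcal{V}_T$ and $u=\Gamma(\psi_f)$, the solution of
(\ref{eq}) issued from
\begin{equation} \label{IC}
\psi(0)=\varphi_1
\end{equation}
reaches $\psi(T)=\psi_f$.
\end{thm}

The map $\Gamma$ that we construct is the restriction to $\mathcal{S}$ of a
real analytic map defined on an open subset of $H$.

\subsection{A simpler proof}

We keep the plan of \cite{BL}: establish a regularizing effect in $H$, control
the linearized system, and conclude by local inversion on the tangent space to
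$\mathcal{S}$. This plan, the choice of $H$ and the discovery of the
regularizing effect belong to Beauchard and Laurent. We replace the three
arguments that make the plan work.

\begin{itemize}
\item \emph{The moment problem.} In \cite{BL}, short times are reached through
Haraux's extension \cite{Haraux} of Ingham's inequality \cite{Ingham}, which is
quoted, and through the theory of Riesz bases and biorthogonal families. Here
we write down a solution, formula (\ref{formula}). It is a finite combination
of translates of orthogonal series. No observability inequality, duality or
compactness argument is needed, and low and high frequencies are treated alike.

\item \emph{The regularizing effect.} In \cite{BL}, the Fourier coefficients of
the source are split into boundary terms, estimated by the direct Ingham
inequality, and an interior term, estimated by orthogonality in space. Here we
integrate in time \emph{before} multiplying by $\mu$. A crude $O(k^{-3})$ bound
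and Bessel's inequality then suffice.

\item \emph{The dependence on the control.} In \cite{BL}, the solution is built
by contraction on subintervals. The end-point map is then shown to be $C^1$ by
estimates on several auxiliary Cauchy problems. Here the solution is
$(I-B_u)^{-1}\varphi_1$, with $B_u$ linear in $u$, so these estimates are not
needed.
\end{itemize}

Apart from basic facts on Fourier series, Sobolev spaces and bounded operators,
the only theorem of analysis that we use without proof is the inverse mapping
theorem in Banach spaces.

\subsection{A brief bibliography}

\subsubsection{Bilinear Schr\"odinger equations}

The first local exact controllability result for an equation of type (\ref{eq})
is \cite{B05} by Beauchard, obtained with the Nash--Moser theorem. The method of
\cite{BL} has since become the standard one. It is extended in
\cite{Bournissou} by Bournissou, to get estimates in several norms at once, and
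in \cite{BD} by Boussa\"id and Duca, to treat discontinuous $\mu$. Both articles
use the splitting described above and Ingham-type theorems. For recent
developments on the circle, see \cite{BDR} by Buffe, Duca and Robert and
\cite{Nersesyan} by Nersesyan. The proof in \cite{BL} is the closest to ours,
and the simplest earlier one that we know.

\subsubsection{Origin of the tools}

Each of our tools is classical. Interpolation on a finite union of cosets of a
lattice reduces to finite dimensional linear algebra. This is the principle of
periodic nonuniform sampling: see \cite{Kohlenberg} by Kohlenberg, \cite{Yen}
by Yen, and \cite{BK} by Bezuglaya and Katsnelson. The squares are contained in
periodic sets of arbitrarily small density. This is an elementary sieve fact,
which says that they have measure zero in the sense of \cite{Buck} by Buck. We
have not seen these two facts combined to solve the present moment problem.
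Number theory has however been used for short time observability of the
Schr\"odinger equation on rectangles, in \cite{TT} by Tenenbaum and Tucsnak.

Lemma \ref{Lem:reg} is an instance of a known principle: admissibility for a
unitary group can be tested on spectral packets of bounded width (see, for
example, \cite{GWW} by Geng, Wang and Wang). The series that inverts $I-B_u$ is
Dyson's expansion \cite{Dyson}. None of the results of this bibliography is
used in the proofs.

\subsection{Structure of this article}

Section \ref{sec:proof} contains the whole proof. Subsection \ref{sub:WP} deals
with the Cauchy problem, Subsection \ref{sub:lin} with the linearized system,
and Subsection \ref{sub:end} with the local inversion. Section \ref{sec:ccl}
discusses the scope of the method.

\subsection{Notations}

Termwise differentiation of sine series shows that $H\subset H^3\cap H^1_0$ and
that the norms $\|\cdot\|_H$ and $\|\cdot\|_{H^3}$ are equivalent on $H$. The
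operators
$$e^{iAt}f=\sum_{k=1}^\infty e^{i\lambda_kt}\langle f,\varphi_k\rangle\varphi_k$$
form a strongly continuous unitary group on $L^2$ and on $H$. We set
$$U:=L^2((0,T),\mathbb{R}),\qquad X:=C^0([0,T],H),\qquad
V:=\{f\in H\,;\ \Re\langle f,\varphi_1\rangle=0\}.$$
Differentials are taken over $\mathbb{R}$, and $\mathcal{L}(X)$ is the Banach
algebra of bounded operators on $X$. A vector of $L^2$ is identified with the
corresponding constant function of time.

\section{The linear Schr\"odinger equation}
\label{sec:proof}

Throughout this section, $T>0$ and $\mu\in H^3((0,1),\mathbb{R})$ are fixed.

\subsection{Well posedness and regularity of the end-point map}
\label{sub:WP}

For $u\in U$, a solution of (\ref{eq}), (\ref{IC}) means a function
$\psi\in C^0([0,T],L^2)$ satisfying Duhamel's formula. In terms of
$y(t):=e^{iAt}\psi(t)$, this formula reads
\begin{equation} \label{Duhamel}
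y=\varphi_1+B_uy,\qquad\text{where}\quad
(B_uy)(t):=i\int_0^tu(s)\,e^{iAs}\mu\,e^{-iAs}y(s)\,ds,
\end{equation}
the integral being taken in $L^2$.

\begin{Prop} \label{Prop:WP}
For each $u\in U$, equation (\ref{Duhamel}) has exactly one solution $y_u$ in
$C^0([0,T],L^2)$. It belongs to $X$ and takes its values in $\mathcal{S}$. The
map $u\mapsto y_u$ is real analytic from $U$ to $X$, and its differential at
$0$ is $v\mapsto B_v\varphi_1$.
\end{Prop}

Multiplication by $\mu$ does not preserve $H$ in general. The next lemma shows
that integration in time makes up for this.

\begin{Lem} \label{Lem:reg}
There is $K=K(T,\mu)>0$ such that, for all $F\in L^2((0,T),H)$ and
$0\leqslant a\leqslant b\leqslant T$, the vector
$G:=\int_a^be^{iAs}\mu F(s)\,ds$ lies in $H$ and
$$\|G\|_H^2\leqslant K\int_a^b\|F(s)\|_H^2\,ds .$$
\end{Lem}

\noindent\textbf{Proof of Lemma \ref{Lem:reg}:}
Let $f\in H$ and $g:=\mu f\in H^3\cap H^1_0$. Three integrations by parts give
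$$\langle g,\varphi_k\rangle=\frac{\sqrt2}{(k\pi)^3}
\Big((-1)^kg''(1)-g''(0)-\int_0^1g'''(x)\cos(k\pi x)\,dx\Big).$$
Since $H^3(0,1)$ is an algebra that embeds in $C^2([0,1])$, there is $M=M(\mu)$
such that
\begin{equation} \label{upper}
k^3|\langle\mu f,\varphi_k\rangle|\leqslant M\|f\|_H,
\quad\forall f\in H,\ \forall k\geqslant1 .
\end{equation}
Now observe that
$$\langle G,\varphi_k\rangle=\langle\mu F_k,\varphi_k\rangle,
\qquad\text{where}\quad F_k:=\int_a^be^{i\lambda_ks}F(s)\,ds\in H .$$
Let $\tau\geqslant T$ be an integer multiple of $2/\pi$. The functions
$e^{-i\lambda_ks}/\sqrt\tau$ are orthonormal in $L^2(0,\tau)$. We apply
(\ref{upper}) to $f=F_k$, then Bessel's inequality to each coordinate of
$\mathbf{1}_{(a,b)}F$ in an orthonormal basis of $H$. This yields
$$\sum_{k=1}^\infty k^6|\langle G,\varphi_k\rangle|^2
\leqslant M^2\sum_{k=1}^\infty\|F_k\|_H^2
\leqslant M^2\tau\int_a^b\|F(s)\|_H^2\,ds .\quad\Box$$

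\noindent\textbf{Proof of Proposition \ref{Prop:WP}:}
For $u\in U$ and $y\in X$, Lemma \ref{Lem:reg} with $F(s)=iu(s)e^{-iAs}y(s)$
gives
$$\|(B_uy)(b)-(B_uy)(a)\|_H^2\leqslant K\int_a^bu(s)^2\|y(s)\|_H^2\,ds .$$
Hence $B_uy\in X$, and $u\mapsto B_u$ is a bounded linear map from $U$ to
$\mathcal{L}(X)$. Taking $a=0$, we get by induction on $n$
$$\|(B_u^ny)(t)\|_H^2\leqslant
\frac1{n!}\Big(K\int_0^tu(s)^2\,ds\Big)^n\|y\|_X^2 .$$
So $\sum_{n\geqslant0}B_u^n$ converges in $\mathcal{L}(X)$ and inverts $I-B_u$,
and
$$y_u:=(I-B_u)^{-1}\varphi_1\in X$$
solves (\ref{Duhamel}). Inversion is analytic on the invertible elements of
$\mathcal{L}(X)$, thus $u\mapsto y_u$ is analytic. Its differential at $0$ is
read from $y_u=\varphi_1+B_u\varphi_1+O(\|u\|_U^2)$.

Finally, let $y\in C^0([0,T],L^2)$ satisfy $y=f+B_uy$ for some $f\in L^2$. Then
$y\in H^1((0,T),L^2)$ and, as $u$ and $\mu$ are real,
$$\frac{d}{dt}\|y\|_{L^2}^2
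=2\Re\big(iu\,\langle\mu e^{-iAt}y,e^{-iAt}y\rangle\big)=0\quad\text{a.e.}$$
The case $f=\varphi_1$ gives $y_u(t)\in\mathcal{S}$. The case $f=0$ gives
uniqueness. $\Box$

\subsection{Controllability of the linearized system}
\label{sub:lin}

We now show that the linearized system reaches every vector of $V$.

\begin{Prop} \label{Prop:lin}
Under assumption (\ref{lower}), there is a bounded $\mathbb{R}$-linear map
$R:V\to U$ such that $(B_{Rf}\varphi_1)(T)=f$ for all $f\in V$.
\end{Prop}

This is a moment problem for the frequencies
$$\omega_k:=\lambda_k-\lambda_1=\pi^2(k^2-1),\qquad
\Omega:=\{\pm\omega_k\,;\ k\geqslant1\}.$$

\begin{Lem} \label{Lem:moment}
There is a bounded linear map $L:\ell^2(\Omega)\to L^2((0,T),\mathbb{C})$ such
that
$$\int_0^T(Ld)(t)\,e^{i\omega t}\,dt=d_\omega,
\quad\forall d\in\ell^2(\Omega),\ \forall\omega\in\Omega .$$
\end{Lem}

The idea is to sort the frequencies by the value of $e^{i\omega h}$, for a well
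chosen step $h$. Within one class, the exponentials are orthogonal on $(0,h)$.
Different classes are separated by translating by multiples of $h$.

\medskip

\noindent\textbf{Proof of Lemma \ref{Lem:moment}:}

\emph{First step: We find $h>0$ such that the set
$Z:=\{e^{i\omega h}\,;\ \omega\in\Omega\}$ has a finite number $N$ of elements,
with $Nh\leqslant T$.}
Take $r\geqslant1$ with $\frac4\pi(\frac23)^r\leqslant T$. Let $q$ be a product
of $r$ distinct odd primes, and $h:=2/(\pi q)$. Modulo an odd prime $p$, there
are $(p+1)/2\leqslant2p/3$ squares. A residue modulo $q$ is determined by its
residues modulo the prime factors of $q$, so there are at most $(\frac23)^rq$
squares modulo $q$. Since $e^{\pm i\omega_kh}=e^{\pm2i\pi(k^2-1)/q}$, we obtain
$$Nh\leqslant2\Big(\frac23\Big)^rq\cdot\frac2{\pi q}\leqslant T .$$

\emph{Second step: We solve the problem in each class.}
For $z\in Z$, let $\Omega_z:=\{\omega\in\Omega\,;\ e^{i\omega h}=z\}$. Two
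elements of $\Omega_z$ differ by an integer multiple of $2\pi/h$, so the
functions $(e^{-i\omega t})_{\omega\in\Omega_z}$ are orthogonal in $L^2(0,h)$.
Therefore
$$w_z(t):=\frac{\mathbf{1}_{(0,h)}(t)}{h}
\sum_{\omega\in\Omega_z}d_\omega e^{-i\omega t}$$
satisfies $\|w_z\|_{L^2(\mathbb{R})}\leqslant h^{-1/2}\|d\|_{\ell^2}$ and
\begin{equation} \label{class}
\int_0^hw_z(t)e^{i\omega t}\,dt=d_\omega,\quad\forall\omega\in\Omega_z .
\end{equation}

\emph{Third step: We combine the classes.}
For $z\in Z$, consider the Lagrange polynomial
$$Q_z(\zeta):=\prod_{z'\in Z\setminus\{z\}}\frac{\zeta-z'}{z-z'}
=\sum_{j=0}^{N-1}\alpha_{z,j}\,\zeta^j,$$
and define
\begin{equation} \label{formula}
(Ld)(t):=\sum_{z\in Z}\sum_{j=0}^{N-1}\alpha_{z,j}\,w_z(t-jh).
\end{equation}
The sum is finite, so $L$ is linear and bounded. Moreover $Ld$ vanishes outside
$[0,Nh]\subset[0,T]$. For $\omega\in\Omega$, a translation by $jh$ multiplies
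the moment against $e^{i\omega t}$ by $(e^{i\omega h})^j$. Hence
$$\int_0^T(Ld)(t)\,e^{i\omega t}\,dt
=\sum_{z\in Z}Q_z(e^{i\omega h})\int_0^hw_z(t)e^{i\omega t}\,dt .$$
The factor $Q_z(e^{i\omega h})$ is $1$ if $\omega\in\Omega_z$ and $0$ otherwise.
By (\ref{class}), the right hand side equals $d_\omega$. $\Box$

\medskip

\noindent\textbf{Proof of Proposition \ref{Prop:lin}:}
Let $m_k:=\langle\mu\varphi_1,\varphi_k\rangle\in\mathbb{R}$. By
(\ref{Duhamel}), for $v\in U$,
\begin{equation} \label{coeff}
\langle(B_v\varphi_1)(T),\varphi_k\rangle
=i\,m_k\int_0^Tv(t)e^{i\omega_kt}\,dt,\quad\forall k\geqslant1 .
\end{equation}
Given $f\in V$, set
$$d_{\omega_k}:=\frac{\langle f,\varphi_k\rangle}{i\,m_k},\qquad
d_{-\omega_k}:=\overline{d_{\omega_k}},\quad\forall k\geqslant1 .$$
The two definitions agree at $\omega_1=0$, because $\langle f,\varphi_1\rangle$
is purely imaginary. Assumption (\ref{lower}) gives
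$\|d\|_{\ell^2}\leqslant\sqrt2\,\|f\|_H/c$. The moment of $\overline{Ld}$
against $e^{i\omega t}$ is $\overline{d_{-\omega}}=d_\omega$, so the real
function $Rf:=\Re(Ld)$ also has the moments $d_\omega$. The map $R$ is bounded
and $\mathbb{R}$-linear, and (\ref{coeff}) shows that
$(B_{Rf}\varphi_1)(T)=f$. $\Box$

\subsection{Proof of Theorem \ref{Main}}
\label{sub:end}

Let $P:H\to V$ be the bounded projection
$Pg:=g-\Re\langle g,\varphi_1\rangle\,\varphi_1$, and define
$$\Theta:V\to V,\qquad\Theta(f):=P[y_{Rf}(T)].$$
By Propositions \ref{Prop:WP} and \ref{Prop:lin}, $\Theta$ is real analytic,
$\Theta(0)=P\varphi_1=0$ and $d\Theta(0)$ is the identity of $V$. The inverse
mapping theorem provides an analytic local inverse $\Theta^{-1}$ near $0$, with
$\Theta^{-1}(0)=0$. As $e^{iAT}\psi_1(T)=\varphi_1$, the formula
$$\Gamma(\psi_f):=R\,\Theta^{-1}\big(Pe^{iAT}\psi_f\big)\in U$$
defines an analytic map on
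$\{\psi_f\in H\,;\ \|\psi_f-\psi_1(T)\|_{H^3}<\delta\}$ for small $\delta>0$,
and $\Gamma(\psi_1(T))=0$. By construction, the vectors
$$g_1:=y_{\Gamma(\psi_f)}(T)\qquad\text{and}\qquad g_2:=e^{iAT}\psi_f$$
satisfy $Pg_1=Pg_2$. They depend continuously on $\psi_f$, and both equal
$\varphi_1$ when $\psi_f=\psi_1(T)$. After decreasing $\delta$, we may thus
assume that $\Re\langle g_j,\varphi_1\rangle>0$ for $j=1,2$.

Now let $\psi_f\in\mathcal{V}_T$. Then $g_2\in\mathcal{S}$, and
$g_1\in\mathcal{S}$ by Proposition \ref{Prop:WP}. Therefore
$$g_j=Pg_j+\big(1-\|Pg_j\|_{L^2}^2\big)^{1/2}\varphi_1,\quad j=1,2,$$
which forces $g_1=g_2$. The solution of (\ref{eq}), (\ref{IC}) with
$u=\Gamma(\psi_f)$ is $\psi(t)=e^{-iAt}y_u(t)$. It belongs to $C^0([0,T],H)$,
and $\psi(T)=e^{-iAT}g_2=\psi_f$. $\Box$

\section{Conclusion, open problems, perspectives}
\label{sec:ccl}

The proof uses only three properties of $\mu$: it is a bounded real function,
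it satisfies the lower bound (\ref{lower}), and it satisfies the upper bound
(\ref{upper}). The derivation of (\ref{upper}) is unchanged for
$\mu\in W^{3,1}(0,1)$, since this space is an algebra that contains $H^3(0,1)$
and embeds in $C^2([0,1])$. Theorem \ref{Main} thus holds under this weaker
regularity assumption.

On the other hand, both lemmas exploit the exact values $\lambda_k=\pi^2k^2$.
For perturbed frequencies, such as those of the nonlinear Schr\"odinger equation
also studied in \cite{BL}, the Ingham--Haraux inequality remains the appropriate
tool. We have also made no attempt to optimize the norm of $L$. It would be
interesting to know whether a variant of (\ref{formula}) gives a good estimate
of the cost of the control as $T\to0$.

\end{document}
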